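\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand\eop{\hfill$\blacksquare$}

\begin{document}

\title{Principal Minors of Wishart Matrices and Gaussian Orthogonal Ensembles: the First Moment Is Sharp for Every Spectral Event}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Take a $p\times p$ Gaussian Wishart matrix with any number of degrees of freedom, or a Gaussian orthogonal ensemble (GOE), and count the $m\times m$ principal minors whose spectrum lies in a given Borel set. Put $\ell=\ln(ep/m)$, so that there are about $e^{m\ell}$ minors. We prove that, with probability at least $1-e^{-\ell}$, the count is no smaller than the integer part of its mean divided by $\exp\{Cm\ln^2(1+\ell)\}$. The constant $C$ is absolute and the set is arbitrary. Hence the union bound has the correct exponential order for every statistic of the eigenvalues, in the whole range $m=o(p)$. As applications we find the largest sparse eigenvalue of a Wishart matrix for all sample sizes, the spectral distributions that occur among GOE minors of logarithmic order, and the empirical laws that occur among sparse projections of Gaussian data. The proof combines the F\"ollmer drift, a randomized Schur--Horn construction and the spread lemma.
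\end{abstract}

\section{Introduction}

Sparse principal component analysis, variable selection and compressed sensing all lead to the same operation: compute a function of the eigenvalues of each principal minor of a random matrix, and keep the most extreme value. This paper determines how extreme that value is, for every function at once.

Let $\bX$ be an $n\times p$ matrix with i.i.d.\ $N(0,1)$ entries and let $\bW=\bX^T\bX$. Let $\bZ$ be a $p\times p$ GOE: a symmetric matrix whose entries on and above the diagonal are independent centered normals, with variance $2$ on the diagonal and $1$ off it. When the diagonal variance is some other $\xi\geq0$, the matrix is called a deformed GOE. For $S\subset\{1,\ldots,p\}$ with $|S|=m$, write $\bX_S$ for the matrix of the columns indexed by $S$, and $\bW_S$, $\bZ_S$ for the principal minors. The eigenvalues of a symmetric $m\times m$ matrix are listed in decreasing order as $\lambda=(\lambda_1,\ldots,\lambda_m)$. The most studied statistic is
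\begin{equation}\label{T}
T_{n,p,m}=\max_{|S|=m}\lambda_1(\bW_S),
\end{equation}
which gives the upper restricted isometry constant of $\bX/\sqrt n$.

Cai {\it et al.}~\cite{CJL} proved laws of large numbers for \eqref{T}, for its counterpart with the smallest eigenvalue, and for their GOE analogues. They allow $m=o((\ln p)^{1/3}/\ln\ln p)$ when $n$ is large enough. Hu {\it et al.}~\cite{HKF} treated non-Gaussian entries. For the largest eigenvalue, limiting distributions were found by Feng {\it et al.}~\cite{FTWY} for the GOE with $m$ fixed, and by Jiang and Qi~\cite{JQ} for deformed GOEs and Wishart matrices with $m=2$. Shmalo~\cite{Shmalo} computed the exponential rate of the least singular value over all square submatrices of $\bX$ when $p$ is proportional to $n$.

The work closest to ours is that of Dong {\it et al.}~\cite{DJPY}. For fixed $m$, they found the Hausdorff limit of the set of all rescaled minors, both for deformed GOEs and for sub-Gaussian Wishart matrices with $n\asymp\ln p$. The limit is cut out by one constraint for each subset of $\{1,\ldots,m\}$, because a matrix can occur as a minor only if all of its own minors occur. For growing $m$ they treated the largest eigenvalue in the deformed GOE, showing in particular that its maximum is $(2+o(1))\sqrt{m\ln(p/m)}$ when $m\to\infty$ and $m=o(p)$.

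In problems of this kind one inequality comes from the union bound. The other is the difficult one, because overlapping minors are dependent. It has been obtained either for fixed $m$ or by an argument designed for the statistic at hand. This raises a general question:

\begin{quote}
{\it If the expected number of minors with a given spectral property is large, must such a minor exist?}
\end{quote}

The answer can be negative. Take a deformed GOE with $\xi>2$ and $m=2$. By Theorem 2.1 of \cite{JQ}, the maximum of $\lambda_1$ over the minors is asymptotic to
\begin{equation}\label{JQ}
\Big(\sqrt\xi+\frac{2}{2+\sqrt\xi}\Big)\sqrt{2\ln p}.
\end{equation}
The coefficient in \eqref{JQ} is strictly less than $\sqrt{2\xi}$. Yet for every $0<a<\sqrt{2\xi}$ the expected number of minors with $\lambda_1\geq a\sqrt{2\ln p}$ grows like a power of $p$, since $\lambda_1$ dominates a diagonal entry.

We show that this never happens for $\bW$ and $\bZ$. For every spectral property and all $n$, $p$ and $m$, the number of minors with the property agrees with its mean up to a factor whose logarithm is negligible against $\ln\binom pm$ when $m=o(p)$. No continuity, convexity or monotonicity is assumed. Thus an extremal problem over $\binom pm$ dependent matrices reduces to a probability estimate for one matrix. The result concerns exponential orders. It does not give limiting distributions, so it complements \cite{FTWY,JQ} rather than containing them.

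Section \ref{main} states the theorems and their consequences, and discusses the method and some open problems. Section \ref{proofs} derives these results from six lemmas, which are proved in Section \ref{lemmas}.

\section{Main results}\label{main}

Throughout, $C,c,C_0,C_1,\ldots$ are positive absolute constants, and $C,c$ may change from line to line. We write $\|\cdot\|$ for the Frobenius norm and $\gamma_m$ for the standard Gaussian measure on $\R^{n\times m}$. A set $A\subset\R^{n\times m}$ is {\it invariant} if $xO\in A$ for all $x\in A$ and all $O$ in the orthogonal group $O(m)$. Equivalently, membership of $x$ in $A$ depends only on $xx^T$.

We begin with a statement about the columns of $\bX$.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ with the following property. Let $n,m,h\geq1$ be integers, let $L\geq2$, and let $A\subset\R^{n\times m}$ be an invariant Borel set with $\gamma_m(A)\geq e^{-mL}$. If
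\[
p\geq hm\exp(L+C\ln^2L),
\]
then
\[
P\big(\bX_S\in A\mbox{ for some $S$ with }|S|=m\big)\geq1-2^{-h}.
\]
\end{theorem}

In the other direction, if $\gamma_m(A)\leq e^{-mL}$ and $p\leq me^{L-2}$, then the union bound shows that this probability is at most $e^{-m}$. So the measure of $A$ alone determines how many columns are needed, up to the factor $\exp(C\ln^2L)$.

We turn to principal minors. Set
\begin{equation}\label{ell}
\ell=\ln(ep/m),\qquad w=\ln^2(1+\ell),
\end{equation}
and note that $e^{m(\ell-1)}\leq\binom pm\leq e^{m\ell}$. For $\bM=\bW$ or $\bM=\bZ$ and a Borel set $D\subset\R^m$, let
\[
N(D)=\#\{S:\ |S|=m,\ \lambda(\bM_S)\in D\}.
\]

\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that, for all $n\geq1$, all $1\leq m\leq p$, both choices of $\bM$ and every Borel set $D\subset\R^m$,
\begin{equation}\label{count}
P\Big(N(D)\geq\big\lfloor e^{-Cmw}\,EN(D)\big\rfloor\Big)\geq1-e^{-\ell}.
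\end{equation}
\end{theorem}

Markov's inequality gives $N(D)\leq e^{mw}EN(D)$ with probability at least $1-e^{-mw}$. Since $w=o(\ell)$ as $p/m\to\infty$, the two bounds match at the exponential scale.

The first consequence says that the Bonferroni correction has the right order for every scan statistic built from eigenvalues.

\begin{corollary}\label{cor1}
Let $f:\R^m\to\R$ be a Borel function, possibly depending on $n,p,m$, such that $f(\lambda(\bM_S))$ has a continuous distribution. Let $\bar F$ be its tail function and $T_f=\max_{|S|=m}f(\lambda(\bM_S))$. If $p/m\to\infty$, then with probability tending to one,
\[
\big|-\ln\bar F(T_f)-m\ell\big|\leq Cmw.
\]
\end{corollary}

Corollary \ref{cor1} applies equally to an extreme eigenvalue, an intermediate eigenvalue, a determinant, a condition number or a smallest spacing, and to the negative of any of them. For the statistic \eqref{T} we obtain a formula with no condition on the sample size. Put $I(t)=(t-1-\ln t)/2$.

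\begin{corollary}\label{cor2}
Let $p/m\to\infty$ and let $n\geq1$ vary arbitrarily. With probability tending to one, $T_{n,p,m}>n$ and
\[
\big|nI(T_{n,p,m}/n)-m\ell\big|\leq Cmw.
\]
\end{corollary}

If $m\ell=o(n)$, this gives $T_{n,p,m}-n\sim2\sqrt{nm\ell}$, as in \cite{CJL} for small $m$. If $m\ell/n\to b\in(0,\infty)$, then $T_{n,p,m}/n$ tends to the root $t>1$ of $I(t)=b$, as in \cite{DJPY} for fixed $m$. If $n=o(m\ell)$, then $T_{n,p,m}\sim2m\ell$. Upper bounds of this type are classical in compressed sensing; see \cite{BCT}.

The next two results describe everything that can be seen in a minor, and not only an extreme value. Probability measures on $\R$ carry the bounded Lipschitz metric $d$, and sets of measures carry the associated Hausdorff distance. Let $\mu_S$ be the empirical spectral distribution of $\bZ_S/\sqrt m$, and set
\[
\cI(\mu)=\frac14\int x^2\,d\mu(x)-\frac12\iint\ln|x-y|\,d\mu(x)d\mu(y)-\frac38,
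\]
with $\cI(\mu)=\infty$ if $\mu$ has infinite second moment.

\begin{corollary}\label{cor3}
If $p\to\infty$ and $(\ln p)/m\to b\in(0,\infty)$, then $\{\mu_S:|S|=m\}$ converges in probability to $\{\mu:\cI(\mu)\leq b\}$.
\end{corollary}

For instance, the centered semicircle law of variance $s$ is approached by minors exactly when $s-1-\ln s\leq4b$.

For a unit vector $v\in\R^p$, let $\nu_v$ be the empirical law of the $n$ coordinates of $\bX v$. Write $\mathrm{KL}(\nu)$ for the relative entropy of $\nu$ with respect to $N(0,1)$.

\begin{corollary}\label{cor4}
If $p/m\to\infty$ and $m\ell/n\to b\in(0,\infty)$, then
\[
\{\nu_v:\ \|v\|=1,\ v\mbox{ has at most $m$ nonzero coordinates}\}
\]
converges in probability to $\{\nu:\mathrm{KL}(\nu)\leq b\}$.
\end{corollary}

Bickel {\it et al.}~\cite{BKN} showed that sufficiently sparse projections of Gaussian data all look Gaussian, while unrestricted projections need not; see also \cite{MZ}. Corollary \ref{cor4} identifies the spurious distributions that appear at the critical sparsity.

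The factor $e^{-Cmw}$ in \eqref{count} cannot be dropped. Fix $m\geq2$, take $\bM=\bZ$, and define $\beta$ by $pe^{-\beta^2/2}=\beta$. Let $D=\{\sum_i\lambda_i\geq m\sqrt2(\beta+y/\beta)\}$ with $y=\ln\ln\ln p$. With probability tending to one, every diagonal entry of $\bZ$ is below $\sqrt2(\beta+y/\beta)$, so $N(D)=0$. But the trace of a minor is $N(0,2m)$, and hence $EN(D)\asymp\beta^{m-1}e^{-my}=\ell^{(m-1)/2-o(1)}$. Therefore $w$ cannot be replaced by any quantity that is $o(\ln\ell)$. The example \eqref{JQ} shows that orthogonal invariance cannot be dropped either.

We now explain the method. An event of probability $e^{-mL}$ costs $mL$ units of information, and the choice of one column among $p$ supplies about $\ln(p/m)$ units. The first moment can mislead when a few columns bear most of the cost. We use the F\"ollmer drift \cite{Follmer,Lehec} of the conditioned measure to build a random symmetric matrix $\Gamma$ of trace at most $mL$, whose compression to a subspace bounds the cost borne by that subspace. By the Schur--Horn theorem, $\Gamma$ has constant diagonal in some basis, and invariance lets us pass to that basis. We need a random such basis whose marginals are close to Haar measure. This produces a measure on $A$ under which any $j$ columns cost about $jL$.

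Such a measure is {\it spread} in the sense of Alweiss {\it et al.}~\cite{ALWZ} and Frankston {\it et al.}~\cite{FKNP}. Their method would find a member of $A$ at the price of an extra factor $\ln m$ in $p$. We use only two rounds of it, in a Poisson version of the planting argument of Mossel {\it et al.}~\cite{MNSZ}. We then show that the ways of completing the partial solution form an invariant set of large measure in lower dimension, and apply induction. This removes the factor $\ln m$, which is needed to reach all $m=o(p)$. Logarithms have been removed by different arguments, under stronger spread conditions, in \cite{KNP,Spiro}.

Several problems remain. We expect that $\ln^2(1+\ell)$ can be replaced by $\ln(1+\ell)$; the square enters through Lemma \ref{basis}. We do not know whether Theorem \ref{thm2} holds for deformed GOEs with $0\leq\xi<2$. Finally, our proof is not algorithmic, and it would be interesting to know which spectral events can be found in polynomial time.

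\section{The proofs of main results}\label{proofs}

Each lemma is stated where it is needed and proved in Section \ref{lemmas}.

\subsection{Proof of Theorem \ref{thm1}}

For a matrix $x$ and an index set $J$, let $x_J$ be the matrix of the columns indexed by $J$. Haar probability measure on $O(m)$ is written $dO$. The first three lemmas construct a spread measure.

\begin{lemma}\label{follmer}
Let $A\subset\R^{n\times m}$ be Borel with $\gamma_m(A)\geq e^{-mL}$ and $L\geq2$. There are a random element $Y$ of $A$ and a random symmetric $m\times m$ matrix $\Gamma$ such that
\[
\tr\Gamma\leq mL,\qquad\|\Gamma\|\leq4mL\qquad\mbox{a.s.},
\]
and such that, for every nonrandom $m\times j$ matrix $Q$ with orthonormal columns and every Borel $g\geq0$,
\begin{equation}\label{girs}
E\big[g(YQ)\exp(-\tr Q^T\Gamma Q)\big]\leq2\int g\,d\gamma_j.
\end{equation}
\end{lemma}

\begin{lemma}\label{basis}
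Let $\sigma\geq2$. For each symmetric $m\times m$ matrix $H$ with $\|H\|\leq\sigma m$ there is a probability density $f_H$ on $O(m)$, jointly Borel in $(H,O)$, with the following properties.\\
(a) If $f_H(O)>0$, then $(O^THO)_{ii}\leq m^{-1}\tr H+11$ for every $i$.\\
(b) For every $J\subset\{1,\ldots,m\}$ and every Borel $G\geq0$,
\[
\int G(O_J)f_H(O)\,dO\leq\exp\big(C_0|J|\ln^2\sigma\big)\int G(O_J)\,dO.
\]
\end{lemma}

\begin{lemma}\label{spread}
Let $A\subset\R^{n\times m}$ be an invariant Borel set with $\gamma_m(A)\geq e^{-mL}$ and $L\geq2$. There is a random element $Y$ of $A$ such that
\begin{equation}\label{kappa}
Eg(Y_J)\leq\kappa^{|J|}\int g\,d\gamma_{|J|}
\end{equation}
for all nonempty $J$ and all Borel $g\geq0$, where $\kappa=\exp(L+C_1\ln^2L)$.
\end{lemma}

An invariant set is unchanged by permuting columns, so we also regard it as a family of $m$-element subsets of $\R^n$. A finite set $V\subset\R^n$ {\it realizes} $A$ if one of its subsets belongs to $A$. By a Poisson sample of size $N$ we mean a Poisson process on $\R^n$ with intensity $N\gamma_1$. A random finite set $\Xi\subset\R^n$ is {\it $a$-spread} if
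\[
E\sum g(x_1,\ldots,x_j)\leq a^j\int g\,d\gamma_j
\]
for all $j\geq1$ and all Borel $g\geq0$, where the sum runs over ordered $j$-tuples of distinct points of $\Xi$. A subset of an $a$-spread set is $a$-spread, however it is chosen. Under \eqref{kappa}, the set of columns of $Y$ is $\kappa m$-spread.

In the next two lemmas, $K\geq10^5$ and $\theta=10^4/K$.

\begin{lemma}\label{round}
Let $\Xi$ be $a$-spread, and let $V$ be an independent Poisson sample of size $Ka$. Let $\cF$ be a measurable family of sets, each with at most $k$ points, where $k>0$ is real. Then
\[
P\big(\Xi\in\cF,\mbox{ and no }U\in\cF\mbox{ satisfies }U\subset\Xi\cup V\mbox{ and }|U\cap\Xi|\leq\theta k\big)\leq\frac1{20}.
\]
\end{lemma}

\begin{lemma}\label{reduce}
Let $A\subset\R^{n\times m}$ be an invariant Borel set that has a random element satisfying \eqref{kappa} for some $\kappa\geq1$. Let $V$ be a Poisson sample of size $2K\kappa m$, and put $r=4\lfloor\theta^2m\rfloor$.\\
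(a) If $r=0$, then $V$ realizes $A$ with probability at least $9/10$.\\
(b) If $r>0$, define
\[
A(V)=\{x\in\R^{n\times r}:\ (x,U)\in A\mbox{ for some }U\subset V\mbox{ with }|U|=m-r\}.
\]
Then $\gamma_r(A(V))\geq(40K^{3/2}\kappa)^{-r}$ with probability at least $4/5$.
\end{lemma}

Observe that $A(V)$ is a Borel set which increases with $V$. It is invariant, because $O(r)$ embeds in $O(m)$ by acting on the first $r$ columns.

We can now prove the theorem. Put $B(L)=C_1\ln^2L$ and $L'=L+7B(L)+4$. As $L\to\infty$ we have $B(L)\to\infty$ and $B(L')-B(L)\to0$. Fix $L_0\geq2$ such that, for all $L\geq L_0$,
\begin{equation}\label{L0}
e^{B(L)}\geq2+8\cdot10^8e^{10}\qquad\mbox{and}\qquad B(L')\leq B(L)+1.
\end{equation}

{\it Claim. If $L\geq L_0$ and $A\subset\R^{n\times m}$ is an invariant Borel set with $\gamma_m(A)\geq e^{-mL}$, then a Poisson sample of size $me^{L+6B(L)}$ realizes $A$ with probability at least $1/2$.}

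We use induction on $m$, for all $L\geq L_0$ simultaneously. Write $B=B(L)$. Lemma \ref{spread} gives \eqref{kappa} with $\kappa=e^{L+B}$. Apply Lemma \ref{reduce} with $K=e^{4B}$, so that $V$ has size $2me^{L+5B}$. If $r=0$, which covers $m=1$, the claim follows from part (a).

Suppose $r>0$. Then $r<m$ and $r\leq4\cdot10^8me^{-8B}$. Since $40K^{3/2}\kappa\leq e^{L'}$, part (b) shows that $\gamma_r(A(V))\geq e^{-rL'}$ with probability at least $4/5$. Let $V'$ be the union of two further independent Poisson samples, each of size $re^{L'+6B(L')}$. On the event just described, the induction hypothesis shows that $V'$ realizes $A(V)$ with conditional probability at least $3/4$. In that case $V\cup V'$ realizes $A$. So $V\cup V'$ realizes $A$ with probability at least $3/5$. By \eqref{L0}, it is a Poisson sample of size at most
\[
2me^{L+5B}+8\cdot10^8me^{-8B}\cdot e^{(L+7B+4)+(6B+6)}\leq me^{L+6B}.
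\]
The claim follows.

Now let $L\geq2$, put $L_*=\max(L,L_0)$, and let $N_*=me^{L_*+6B(L_*)}$. A Poisson sample of size $N_*$ has more than $4N_*$ points with probability at most $1/4$. By the claim, $\lceil4N_*\rceil$ i.i.d.\ Gaussian columns realize $A$ with probability at least $1/4$. Hence $3h$ disjoint groups of this many columns all fail with probability at most $(3/4)^{3h}\leq2^{-h}$. Finally, $3\lceil4N_*\rceil\leq m\exp(L+C\ln^2L)$ for a suitable absolute constant $C$. \eop

\subsection{Proof of Theorem \ref{thm2}}

{\it The Wishart case.} Let $C_2$ be the constant in Theorem \ref{thm1}, and put $L=\ell-(C_2+1)w$ and $h=\lceil2\ell\rceil+2$. Choose $\ell_0$ such that $L\geq2$ and $e^{w-1}\geq h$ whenever $\ell\geq\ell_0$. Take $C=\max(C_2+3,\ \ell_0/\ln^22)$ and put $k=\lfloor e^{-Cmw}EN(D)\rfloor$. If $\ell<\ell_0$, then $k=0$, because $EN(D)\leq e^{m\ell}$. So we may assume $\ell\geq\ell_0$ and $k\geq1$.

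The set $A=\{x\in\R^{n\times m}:\lambda(x^Tx)\in D\}$ is invariant, and $EN(D)=\binom pm\gamma_m(A)$. The function $\|x\|$ is invariant and has a continuous distribution under $\gamma_m$. We use its values to partition $A$ into $2k$ invariant Borel sets of equal measure. Each has measure
\[
\frac{\gamma_m(A)}{2k}\geq\frac12e^{Cmw-m\ell}\geq e^{-mL}.
\]
Moreover, $hm\exp(L+C_2\ln^2L)\leq hme^{\ell-w}\leq p$. By Theorem \ref{thm1}, each piece fails to contain any $\bX_S$ with probability at most $2^{-h}\leq e^{-\ell}/4$. The pieces are disjoint, so $N(D)<k$ forces more than $k$ of them to fail. By Markov's inequality, this has probability at most $e^{-\ell}/2$.

{\it The GOE case.} For fixed $p$, the law of $(\bW-n\mathbf I_p)/\sqrt n$ converges in total variation to that of $\bZ$ as $n\to\infty$; see \cite{BDER,JL}. Let $N_n$ count the minors of $(\bW-n\mathbf I_p)/\sqrt n$ with spectrum in $D$. Then $N_n\to N(D)$ in total variation, and $EN_n\to EN(D)$. The Wishart case applies to $N_n$ with the same constant for every $n$. We may assume $EN(D)>0$, and then $e^{-Cmw}EN_n\geq e^{-(C+1)mw}EN(D)$ for large $n$. Letting $n\to\infty$ proves \eqref{count} with $C+1$ in place of $C$. \eop

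\subsection{Proofs of Corollaries \ref{cor1}--\ref{cor4}}

Let $C_3$ be the constant in Theorem \ref{thm2}. All limits below have $\ell\to\infty$. We use two facts repeatedly. If $EN(D)\geq e^{C_3mw}$, then $P(N(D)\geq1)\to1$. If $EN(D)\to0$, then $P(N(D)\geq1)\to0$.

\medskip
\noindent{\it Proof of Corollary \ref{cor1}.} The variable $\bar F(f(\lambda(\bM_S)))$ is uniform on $(0,1)$. So $D_u=\{\bar F\circ f\leq e^{-u}\}$ satisfies $EN(D_u)=\binom pme^{-u}$ for $u\geq0$. Also, $N(D_u)\geq1$ if and only if $-\ln\bar F(T_f)\geq u$. Apply the first fact with $u=m(\ell-1-C_3w)$ and the second with $u=m(\ell+w)$. \eop

\medskip
For Corollary \ref{cor2} we need an estimate for a single minor.

\begin{lemma}\label{tail}
Let $|S|=m$, $t>1$ and $u=nI(t)\geq2m$. Then
\[
\frac{c\,e^{-u}}{1+u}\leq P\big(\lambda_1(\bW_S)\geq nt\big)\leq e^{-u}\Big[1+e^{8m}\Big(\frac{9u}{m}\Big)^{m/2}\Big].
\]
\end{lemma}

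\noindent{\it Proof of Corollary \ref{cor2}.} Define $t_\pm>1$ by $nI(t_\pm)=m(\ell\pm(C_3+1)w)$. For $t=t_\pm$, Lemma \ref{tail} gives $P(\lambda_1(\bW_S)\geq nt)=\exp\{-nI(t)+O(m\ln\ell)\}$. Since $\ln\ell=o(w)$, the two facts show that $nt_-\leq T_{n,p,m}<nt_+$ with probability tending to one. \eop

\medskip
The last two proofs use large deviation principles. By \cite{BAG} (see also Theorem 2.6.1 of \cite{AGZ}), the law of $\mu_S$ satisfies one with speed $m^2$ and rate function $\cI$. By Sanov's theorem \cite{DZ}, the empirical law of $n$ i.i.d.\ $N(0,1)$ variables satisfies one with speed $n$ and rate function $\mathrm{KL}$. Both rate functions are convex, have compact sublevel sets, and have minimum zero.

Let $\cK$ be the sublevel set at height $b$ of either function, and fix $\varepsilon>0$. By convexity and compactness, there is $\eta\in(0,b)$ with two properties. First, $\cK$ has a finite $\varepsilon$-net $\nu_1,\ldots,\nu_q$ on which the rate is at most $b-2\eta$. Second, the rate is at least $b+2\eta$ on the closed set $\{\nu:d(\nu,\cK)\geq\varepsilon\}$.

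\medskip
\noindent{\it Proof of Corollary \ref{cor3}.} Here $\ln\binom pm=(b+o(1))m^2$ and $mw=o(m^2)$. For large $p$,
\[
P(d(\mu_S,\nu_i)<\varepsilon)\geq e^{-(b-\eta)m^2},\qquad P(d(\mu_S,\cK)\geq\varepsilon)\leq e^{-(b+\eta)m^2}.
\]
By the two facts, with probability tending to one, every $\nu_i$ is within $\varepsilon$ of some $\mu_S$ and every $\mu_S$ is within $\varepsilon$ of $\cK$. \eop

\medskip
\noindent{\it Proof of Corollary \ref{cor4}.} Let $A_i$ be the set of $x\in\R^{n\times m}$ such that, for some unit vector $v\in\R^m$, the empirical law of $xv$ is at distance less than $\varepsilon$ from $\nu_i$. This set is open and invariant. Taking $v$ to be the first basis vector shows that $\gamma_m(A_i)\geq e^{-(b-\eta)n}$ for large $n$. Apply Theorem \ref{thm1} with $L=(b-\eta)n/m=(1-\eta/b+o(1))\ell$, which allows $h\to\infty$. It follows that, with probability tending to one, each $\nu_i$ is within $\varepsilon$ of some $\nu_v$ with $v$ sparse.

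For the converse, note that $m=o(n)$. The operator norm of $\bX_S$ exceeds $\sqrt n+\sqrt m+2\sqrt{m\ell}$ with probability at most $e^{-2m\ell}$. So, with probability tending to one, all these norms are at most $R\sqrt n$, where $R=2+2\sqrt b$. Then $d(\nu_v,\nu_{v'})\leq R\|v-v'\|$ for all unit vectors $v,v'$ supported in the same $S$. Take an $(\varepsilon/R)$-net of the unit sphere of each $\R^S$. These nets can be chosen with $e^{(b+o(1))n}$ points in total, and each point $v'$ satisfies $P(d(\nu_{v'},\cK)\geq\varepsilon)\leq e^{-(b+\eta)n}$. A union bound shows that, with probability tending to one, every $\nu_v$ is within $2\varepsilon$ of $\cK$. \eop

\section{Proofs of technical lemmas}\label{lemmas}

\noindent{\it Proof of Lemma \ref{follmer}.} Let $(Y_t)_{0\leq t\leq1}$ be a standard Brownian motion in $\R^{n\times m}$ conditioned on $Y_1\in A$. For $t<1$ define
\[
\psi(t,x)=\gamma_m\{y:\ x+\sqrt{1-t}\,y\in A\},\qquad u_t=\nabla\ln\psi(t,Y_t)\in\R^{n\times m}.
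\]
The function $\psi$ is smooth, takes values in $(0,1]$, and solves the backward heat equation. By Doob's $h$-transform, $B_t=Y_t-\int_0^tu_s\,ds$ is a standard Brownian motion on $[0,1)$. It\^o's formula gives
\begin{equation}\label{ito}
\int_0^t\langle u_s,dB_s\rangle+\frac12\int_0^t\|u_s\|^2ds=\ln\psi(t,Y_t)-\ln\gamma_m(A)\leq mL.
\end{equation}
Let $\tau_R$ be the first time at which $\int_0^t\|u_s\|^2ds$ reaches $R$, with $\tau_R=1$ if there is no such time. Take expectations in \eqref{ito} at time $t\wedge\tau_R$, and let $t\uparrow1$ and $R\to\infty$. We get
\begin{equation}\label{energy}
E\int_0^1\|u_s\|^2ds\leq2mL.
\end{equation}
So all the integrals extend to $t=1$. Define the $m\times m$ matrices
\[
\Delta=\int_0^1u_s^T\,dB_s,\qquad\Gamma=\frac12(\Delta+\Delta^T)+\frac12\int_0^1u_s^Tu_s\,ds.
\]
Then $\tr\Gamma\leq mL$ by \eqref{ito}. The It\^o isometry and \eqref{energy} give $E\|\Delta\|^2\leq2m^2L$. Hence
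\begin{equation}\label{norm}
E\|\Gamma\|\leq m\sqrt{2L}+mL\leq2mL.
\end{equation}

Fix $Q$. The process $B_tQ$ is a standard Brownian motion in $\R^{n\times j}$. Put
\[
\Lambda_R=\exp\Big(-\int_0^{\tau_R}\langle u_sQ,dB_sQ\rangle-\frac12\int_0^{\tau_R}\|u_sQ\|^2ds\Big).
\]
By Novikov's criterion and Girsanov's theorem, $B_1Q+\int_0^{\tau_R}u_sQ\,ds$ has law $\gamma_j$ under the probability measure with density $\Lambda_R$. On the event $\{\int_0^1\|u_s\|^2ds<R\}$, this matrix equals $Y_1Q$, and $\Lambda_R=\exp(-\tr Q^T\Gamma Q)$. Letting $R\to\infty$, we obtain by monotone convergence
\[
E\big[g(Y_1Q)\exp(-\tr Q^T\Gamma Q)\big]\leq\int g\,d\gamma_j.
\]
Finally, condition $(Y_1,\Gamma)$ on the event $\{\|\Gamma\|\leq4mL\}$. By \eqref{norm}, this event has probability at least $1/2$. The conditioned pair satisfies \eqref{girs}. \eop

\medskip
\noindent{\it Proof of Lemma \ref{basis}.} We halve the space repeatedly, and at each step we condition the two halves to receive nearly proportional shares of the trace.

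{\it Step 1: construction.} Form a binary tree of intervals with root $\{1,\ldots,m\}$. A node $v$ of size $s\geq2$ has two children, of sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. Both sizes lie in $[s/3,2s/3]$. So, along every path from the root to a leaf,
\begin{equation}\label{path}
\sum|v|^{-1/4}\leq\big(1-(2/3)^{1/4}\big)^{-1}<11.
\end{equation}
For $O\in O(m)$ and a node $v$ of size $s$, put
\[
d_v=\frac1s\tr O_v^THO_v,\qquad H_v=O_v^THO_v-d_v\mathbf I_s,\qquad\tau_v=\frac1s\|H_v\|.
\]
Let $s_0=(C_4\sigma)^8$, where $C_4\geq e^{11}$ is a large constant. Call $v$ {\it large} if $s>s_0$ and {\it small} otherwise. For an internal node $v$, let $G_v$ be the event that both children $v'$ satisfy
\begin{align}
d_{v'}&\leq d_v+s^{-1/4},\label{g1}\\
\tau_{v'}&\leq(1+s^{-1/4})\tau_v\quad\mbox{if $v$ is large}.\label{g2}
\end{align}
Let $\pi_v$ be the probability that $G_v$ holds after $O_v$ is replaced by $O_vR$, where $R$ is Haar distributed on $O(s)$. It depends only on the spectrum of $H_v$. Put $f_v=1_{G_v}/\pi_v$ if $\pi_v>0$, and $f_v=0$ otherwise. Define
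\[
f_H(O)=\prod_vf_v,
\]
where the product is over the internal nodes. This function is jointly Borel. Part (a) follows by summing \eqref{g1} along a path and using \eqref{path}.

{\it Step 2: lower bounds for $\pi_v$.} Suppose that $G_{\tilde v}$ holds for every strict ancestor $\tilde v$ of an internal node $v$. We show that
\begin{equation}\label{pi}
\pi_v\geq1-s^{-1/4}\ \mbox{ if $v$ is large},\qquad\pi_v\geq\sigma^{-C}\ \mbox{ if $v$ is small}.
\end{equation}
This is clear if $H_v=0$, so assume $H_v\neq0$. At the root, $\tau\leq\sigma$. By \eqref{path} and \eqref{g2}, $\tau\leq e^{11}\sigma$ at every large node on the path to $v$, and also at the first small node. Moreover, $\|H_{v'}\|\leq\|H_v\|$ whenever $v'$ is a child of $v$. Hence $\tau_v\leq e^{11}\sigma$ if $v$ is large, and $\|H_v\|\leq e^{11}\sigma s_0$ if $v$ is small.

Let $v'$ be a child of size $k$, and let $\Pi$ be the corresponding coordinate projection in $\R^s$. Define
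\[
F_1(R)=\tr(\Pi R^TH_vR),\qquad F_2(R)=\|\Pi R^TH_vR\Pi\|.
\]
After the rotation by $R$, we have $d_{v'}-d_v=F_1/k$ and $\tau_{v'}\leq F_2/k$.

Suppose $v$ is large. Both functions are $2s\tau_v$-Lipschitz for the Frobenius distance, and $EF_1=0$. The random projection $\tilde\Pi=R\Pi R^T$ satisfies $E\tilde\Pi_{11}^2=k(k+2)/(s(s+2))$. Diagonalizing $H_v$ and using $\tr H_v=0$, we get
\[
EF_2^2=\big(E\tilde\Pi_{11}^2-E\tilde\Pi_{12}^2\big)\|H_v\|^2\leq k(k+2)\tau_v^2.
\]
So $EF_2\leq k\tau_v(1+s^{-1/4}/2)$ when $C_4$ is large. Neither function changes when a column of $R$ changes sign, so we may take $R\in SO(s)$. For $s\geq3$, an $a$-Lipschitz function $F$ on $SO(s)$ satisfies $P(F\geq EF+x)\leq\exp(-csx^2/a^2)$; see Theorem 5.17 of \cite{Meckes}. Therefore
\[
P(F_1>ks^{-1/4})\leq e^{-c\sqrt s/\tau_v^2},\qquad P\big(F_2>k\tau_v(1+s^{-1/4})\big)\leq e^{-c\sqrt s}.
\]
Since $\tau_v^2\leq s^{1/4}$, the two children together give $1-\pi_v\leq4\exp(-cs^{1/4})$. This is at most $s^{-1/4}$ when $C_4$ is large.

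Suppose $v$ is small. The values of $F_1$ for the two children add up to zero, and $ks^{-1/4}>1/2$ for each child. Hence $\pi_v\geq P(|F_1|\leq1/2)$. Index the columns $R_i$ of $R$ modulo $s$. For $\alpha\in[0,\pi/2]$, let $\varphi_i(\alpha)$ be the trace of the compression of $H_v$ to the span of
\[
R_i\cos\alpha+R_{i+k}\sin\alpha,\quad R_{i+1},\ \ldots,\ R_{i+k-1}.
\]
For fixed $i$ and $\alpha$, the variable $\varphi_i(\alpha)$ has the law of $F_1$. We have $\varphi_i(\pi/2)=\varphi_{i+1}(0)$ and $\sum_i\varphi_i(0)=k\tr H_v=0$. So some $\varphi_i$ has a zero. Each $\varphi_i$ is $2\|H_v\|$-Lipschitz in $\alpha$, whence
\[
\sum_{i=1}^s\int_0^{\pi/2}1\{|\varphi_i(\alpha)|\leq1/2\}\,d\alpha\geq\min\Big(\frac\pi4,\frac1{4\|H_v\|}\Big).
\]
Taking expectations gives $\pi_v\geq c/(s(1+\|H_v\|))\geq\sigma^{-C}$. This proves \eqref{pi}.

A path from the root contains at most $C\ln\sigma$ small nodes. By \eqref{path} and \eqref{pi}, the product of the factors $f_v$ along any path from the root to a leaf is at most $\exp(C_0\ln^2\sigma)$.

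{\it Step 3: marginals.} Replacing $O_v$ by $O_vR$ preserves Haar measure. It changes $f_{\tilde v}$ only when $\tilde v\subset v$. The average of $f_v$ over $R$ equals one whenever $\pi_v>0$, and by \eqref{pi} this is so whenever the factors of all strict ancestors of $v$ are nonzero. Consequently, in $\int G(O_J)\prod_vf_v\,dO$ we may delete the factors of the nodes disjoint from $J$ one at a time, deepest first, without changing the integral.

For $J=\emptyset$ this shows that $f_H$ is a probability density. For general $J$, the remaining nodes lie on the $|J|$ paths leading to the leaves in $J$. Every nonzero factor is at least one. So their product is at most $\exp(C_0|J|\ln^2\sigma)$, which proves (b). \eop

\medskip
\noindent{\it Proof of Lemma \ref{spread}.} Take $(Y,\Gamma)$ from Lemma \ref{follmer}. Given this pair, draw $O$ from the density $f_\Gamma$ of Lemma \ref{basis}, with $\sigma=4L$. Then $YO\in A$ by invariance. Let $|J|=j\geq1$. By Lemma \ref{basis}(a), $\tr O_J^T\Gamma O_J\leq j(L+11)$ almost surely. Lemma \ref{basis}(b), Fubini's theorem and \eqref{girs} now give
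\begin{align*}
Eg(YO_J)&\leq e^{j(L+11)}E\int g(YO_J)e^{-\tr O_J^T\Gamma O_J}f_\Gamma(O)\,dO\\
&\leq e^{j(L+11+C_0\ln^2(4L))}\int E\big[g(YO_J)e^{-\tr O_J^T\Gamma O_J}\big]\,dO\\
&\leq2e^{j(L+11+C_0\ln^2(4L))}\int g\,d\gamma_j.
\end{align*}
So $YO$ satisfies \eqref{kappa} for a suitable $C_1$. \eop

\medskip
The next two proofs use the Mecke formula (Theorem 4.4 of \cite{LP}). If $V$ is a Poisson sample of size $N$ and $\phi\geq0$ is measurable, then
\begin{equation}\label{mecke}
E\sum_{R\subset V,\ |R|=j}\phi(R,V\setminus R)=\frac{N^j}{j!}\int E\phi(y,V)\,d\gamma_j(y),
\end{equation}
where $y$ is identified with its set of columns.

\medskip
\noindent{\it Proof of Lemma \ref{round}.} We adapt the argument of \cite{MNSZ}. Put $N=Ka$. Since $\Xi$ is spread, there is a function $q\geq0$ on finite sets, vanishing outside $\cF$, such that
\[
E\big[1\{\Xi\in\cF\}\phi(\Xi)\big]=\sum_{j\geq0}\frac1{j!}\int q\phi\,d\gamma_j
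\]
for all measurable $\phi\geq0$. The spread condition implies that, for $j\geq1$ and $\gamma_j$-almost every $x$,
\begin{equation}\label{rho}
\rho(x):=\sum_{i\geq0}\frac1{i!}\int q(x\cup y)\,d\gamma_i(y)\leq a^j.
\end{equation}
It also implies that, almost surely, \eqref{rho} holds for every nonempty subset $x$ of $\Xi$.

Define $\Phi(V)=\sum_{U\subset V}q(U)N^{-|U|}$. By \eqref{mecke},
\[
E\big[1\{\Xi\in\cF\}\phi(\Xi\cup V)\big]=E\big[\Phi(V)\phi(V)\big].
\]
Choosing $\phi=1\{\Phi\leq1/40\}$, we get
\begin{equation}\label{small}
P\big(\Xi\in\cF,\ \Phi(\Xi\cup V)\leq1/40\big)\leq1/40.
\end{equation}
Let $\Phi'$ be the part of the sum $\Phi(\Xi\cup V)$ that comes from sets $U$ with $|U\cap\Xi|>\theta k$. On the event $\{\Xi\in\cF\}$, \eqref{mecke} and \eqref{rho} give
\[
E(\Phi'\mid\Xi)=\sum_{x\subset\Xi,\ |x|>\theta k}\frac{\rho(x)}{N^{|x|}}\leq\sum_{j>\theta k}\Big(\frac{ek}{jK}\Big)^j\leq\sum_{j\geq1}\Big(\frac e{10^4}\Big)^j<\frac1{1600}.
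\]
Hence $P(\Xi\in\cF,\ \Phi'>1/40)\leq1/40$. If $\Xi\in\cF$ and neither this event nor the one in \eqref{small} occurs, then $\Phi(\Xi\cup V)>\Phi'$. In that case some $U\subset\Xi\cup V$ has $q(U)>0$ and $|U\cap\Xi|\leq\theta k$. Such a set belongs to $\cF$. \eop

\medskip
\noindent{\it Proof of Lemma \ref{reduce}.} Let $Y$ be a random element of $A$ satisfying \eqref{kappa}, independent of $V$. We also write $Y$ for its set of columns. Split $V$ into independent Poisson samples $V_1$ and $V_2$, each of size $K\kappa m$. Almost surely, $Y$, $V_1$ and $V_2$ are disjoint. Put $s=\lfloor\theta^2m\rfloor$, so that $r=4s\leq m/2$.

Let $\cF_1$ be the family of sets $x$ with $|x|\leq\theta m$ such that the disjoint union of $x$ and some subset of $V_1$ belongs to $A$. Apply Lemma \ref{round} to $\Xi=Y$, $\cF=A$ and $V_1$, with $k=m$. With probability at least $19/20$, some subset of $Y$ belongs to $\cF_1$. Let $\Xi_1$ be the first such subset in a fixed ordering of the index sets, and let $\Xi_1=Y$ if there is none.

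Conditionally on $V_1$, the set $\Xi_1\subset Y$ is $\kappa m$-spread and independent of $V_2$. Apply Lemma \ref{round} again, to $\Xi_1$, $\cF_1$ and $V_2$, with $k=\theta m$. We conclude that the event
\[
\mathcal E=\{\mbox{there are $x\subset Y$ and $U\subset V$ with $|x|\leq s$ and $x\cup U\in A$}\}
\]
has probability at least $9/10$. If $r=0$, then $x$ is empty, and part (a) follows.

Now let $s\geq1$ and $t=(40K^{3/2}\kappa)^{-r}$. For $0\leq j\leq s$, let $N_j$ count the pairs $(x,R)$ with $x\subset Y$, $|x|=j$, $R\subset V$, $|R|=r-j$ and
\[
x\cup R\in A(V\setminus R),\qquad\gamma_r(A(V\setminus R))<t.
\]
Suppose that $\mathcal E$ occurs with a set $x$ of size $j$, and that $\gamma_r(A(V))<t$. Then $(x,R)$ is counted for every $R\subset U$ of size $r-j$. Indeed, $U\setminus R$ consists of $m-r$ points of $V\setminus R$, and $A(V\setminus R)\subset A(V)$. So in this case
\begin{equation}\label{many}
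N_j\geq\binom{m-j}{r-j}\geq\frac{(m/2)^{r-j}}{(r-j)!}.
\end{equation}
On the other hand, \eqref{mecke}, \eqref{kappa} and the independence of $Y$ and $V$ give
\begin{align*}
EN_j&=\frac{(2K\kappa m)^{r-j}}{(r-j)!}\sum_{|J|=j}E\Big[1\{\gamma_r(A(V))<t\}\int1\{(Y_J,y)\in A(V)\}\,d\gamma_{r-j}(y)\Big]\\
&\leq\frac{(2K\kappa m)^{r-j}}{(r-j)!}\binom mj\kappa^jt.
\end{align*}
By \eqref{many} and Markov's inequality,
\[
P\big(\mathcal E,\ \gamma_r(A(V))<t\big)\leq t(4K\kappa)^r\sum_{j=0}^s\binom mj\leq t(4K\kappa)^r\Big(\frac{em}s\Big)^s.
\]
Since $s\geq\theta^2m/2$, we have $em/s\leq K^2$, and so $(em/s)^s\leq K^{r/2}$. The last probability is therefore at most $10^{-r}\leq1/10$. Together with $P(\mathcal E)\geq9/10$, this proves (b). \eop

\medskip
\noindent{\it Proof of Lemma \ref{tail}.} Differentiation shows that
\begin{equation}\label{I}
u=nI(t)\geq\frac{n(t-1)^2}{4t}.
\end{equation}

For the lower bound, $\lambda_1(\bW_S)$ dominates a diagonal entry, which is $\chi^2_n$. Its density $g_n$ is at least $c/\sqrt n$ on $[n,n+\sqrt n]$. The substitution $x=t(n+z)$ gives
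\[
\int_{nt}^\infty g_n(x)\,dx=e^{-u}\int_0^\infty e^{-(t-1)z/2}g_n(n+z)\,dz\geq\frac{c\,e^{-u}}{1+\sqrt n(t-1)}.
\]
By \eqref{I}, $\sqrt n(t-1)\leq C(1+u)$, as required.

For the upper bound, the case $m=1$ is Chernoff's inequality, so let $m\geq2$. Put $\alpha=(1-1/t)/2$ and $\delta=m/u\leq1/2$. Let $v$ be uniform on the unit sphere of $\R^m$ and independent of $\bW$. Then $v^T\bW_Sv$ is $\chi^2_n$, so $E\exp(\alpha v^T\bW_Sv)=t^{n/2}$.

Given $\bW$, consider the event that $v$ is within $\sqrt\delta$ of a chosen top unit eigenvector of $\bW_S$. It has probability at least $(\delta/9)^{m/2}$. By symmetry about that eigenvector, the conditional mean of $v^T\bW_Sv$ on this event is $(1-\delta')\lambda_1+\delta'm^{-1}\tr\bW_S$, for a nonrandom $\delta'\in[0,2\delta]$. Jensen's inequality then yields
\begin{equation}\label{mgf}
E\exp\Big\{\alpha\Big[(1-\delta')\lambda_1+\frac{\delta'}m\tr\bW_S\Big]\Big\}\leq(9/\delta)^{m/2}t^{n/2}.
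\end{equation}
Let $y=2\sqrt{nu}$. Since $\tr\bW_S$ is $\chi^2_{mn}$, the bound $P(\chi^2_k\leq k-2\sqrt{kx})\leq e^{-x}$ of \cite{LM} gives $P(m^{-1}\tr\bW_S\leq n-y)\leq e^{-u}$. By \eqref{I}, both $\alpha n(t-1)$ and $\alpha y$ are at most $2u$. So, when $\lambda_1\geq nt$ and $m^{-1}\tr\bW_S>n-y$, the exponent in \eqref{mgf} is at least $\alpha nt-4\delta'u\geq\alpha nt-8m$. Finally, $\alpha nt-(n/2)\ln t=u$, and Markov's inequality completes the proof. \eop

\end{document}
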